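\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\ren}{\R^N}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Type II blow-up and the Hardy potential]{Stable type II blow-up for the fractional heat equation with a Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe how finite time singularities form at the pole for the equation
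$$u_t+(-\Delta)^su=\lambda\frac{u}{|x|^{2s}}+u^p,\qquad u>0,\qquad\text{in }\ren\times(0,T).$$
Here $0<s<1$, $N>2s$, $0<\lambda<\Lambda_{N,s}$, and $p$ lies between the Sobolev power and the power $p_+(\lambda,s)$ of instantaneous blow-up. An explicit power $p_*(\lambda,s)$ splits this range.
\begin{enumerate}
\item If $p>p_*$, an \emph{open set} of data blows up only at the origin, faster than scaling predicts (type II). We find the final profile and, on a dense open subset, the exact rate. No symmetry is needed if $s\le\frac12$, if $N\le3$, or if $p$ is close to $p_+$. In the other cases evenness suffices.
\item If $p$ is close to $p_+$, \emph{every} radially nonincreasing solution that blows up is of type II. Any given bounded datum behaves in this way once $p$ is close enough to $p_+$.
\item The power $p_*$ is optimal. If $p<p_*$, radially nonincreasing solutions obey the self-similar bound for almost every amplitude of the datum.
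\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

We are concerned with the formation of singularities in the Cauchy problem
\begin{equation}\label{P}
\left\{\begin{array}{rcl}
u_t+(-\Delta)^su&=&\lambda\dfrac{u}{|x|^{2s}}+u^p\quad\text{in }\ren\times(0,T),\\[2mm]
u(x,0)&=&u_0(x)\gneq0\quad\text{in }\ren,
\end{array}\right.
\end{equation}
where $0<s<1$, $N>2s$, and $0<\lambda<\Lambda_{N,s}$, the optimal constant in the fractional Hardy inequality. The operator $(-\Delta)^s$ is the Fourier multiplier $|\xi|^{2s}$. It acts on powers by
$$(-\Delta)^s|x|^{-z}=\Psi(z)|x|^{-z-2s},\qquad
\Psi(z):=2^{2s}\frac{\Gamma(\frac{z+2s}2)\Gamma(\frac{N-z}2)}{\Gamma(\frac z2)\Gamma(\frac{N-2s-z}2)}.$$
Set $D:=\frac{N-2s}2$. The function $\Psi$ increases from $0$ to $\Lambda_{N,s}$ on $[0,D]$, and we define $\g\in(0,D)$ by $\Psi(\g)=\lambda$.

For $s=1$ the effect of the potential was discovered by Baras and Goldstein \cite{BaGo}, and the semilinear equation was studied in \cite{APP1}. The nonlocal theory is due to Abdellaoui, Medina, Peral and Primo \cite{AMPP}; see \cite{BMP} for the stationary problem. They proved, in bounded domains, that positive solutions are at least as singular as $|x|^{-\g}$, and that
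$$p_+=p_+(\lambda,s):=1+\frac{2s}\g$$
separates existence from instantaneous and complete blow-up. The Fujita exponent of \eqref{P} was found in \cite{APP2}. These results decide whether a solution exists and whether it can be global. They do not say how a solution blows up, and we know of no published result on the rate or the profile for \eqref{P}.

We study this question in the supercritical range $\frac{N+2s}{N-2s}<p<p_+$, which is assumed from now on. Equivalently,
$$\g<m<D,\qquad m:=\frac{2s}{p-1}.$$
The equation is invariant under $u\mapsto r^mu(rx,r^{2s}t)$ and has the singular steady state
$$U(x):=A|x|^{-m},\qquad A^{p-1}:=\Psi(m)-\lambda.$$
Problem \eqref{P} is well posed in the space $X$ with norm $\|g\|_X:=\sup|g|/(1+|x|^{-\g})$. Let $T=T(u_0)$ be the maximal time. If $T<\infty$, we say that the blow-up is of \emph{type I} when the scale invariant bound
\begin{equation}\label{typeI}
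u(x,t)\le C(T-t)^{-\frac1{p-1}}\Big(1+\frac{(T-t)^{1/2s}}{|x|}\Big)^{\g}
\end{equation}
holds, and of \emph{type II} otherwise. In the first case the coefficient of $|x|^{-\g}$ grows at most like $(T-t)^{-(m-\g)/2s}$.

For $s=1$ and $\lambda=0$, type I is the rule. Under standard assumptions it holds for subcritical powers \cite{GK}, for solutions that increase in time \cite{FM}, and for radial solutions between the Sobolev and the Joseph--Lundgren exponents \cite{MM1}. Type II solutions exist above the latter exponent, which is finite only for $N\ge11$ \cite{HV,Co}. They are obtained by tuning unstable directions, and generic radial blow-up remains of type I \cite{MM2}. The closest work to ours is that of Mukai and Seki \cite{MS}, who construct radial type II solutions for the nonlinearity $|x|^{2a}u^p$, $a>-1$. The radial Hardy problem with $s=1$ takes that form, in a non-integer dimension. For $s<1$, rate estimates of self-similar type are obtained in \cite{DSWW,MT}. Stable singularities that are not self-similar are known in other models, such as the harmonic map flow \cite{GIN}; see also \cite{PS} for gradient blow-up.

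We show that the Hardy potential makes type II blow-up stable, in every dimension $N>2s$. The relevant power $p_*=p_*(\lambda,s)$ is the unique root, in the range above, of
\begin{equation}\label{pstar}
\lambda+pA^{p-1}=\Psi\big(\min\{m+2s,D\}\big).
\end{equation}
For instance, if $N=3$ and $s=\lambda=\frac12$, the range is $2<p<3$ and $p_*\approx2.66$. For $p>p_*$ we can define
\begin{equation}\label{beta}
\beta\in(m,D)\ \text{ by }\ \Psi(\beta)=\lambda+pA^{p-1},\qquad\text{and}\qquad\nu:=\beta-m\in(0,2s).
\end{equation}

First, let $p>p_*$. We prove in Theorem \ref{thII} that there is $\eta>0$ such that every solution with $T<\infty$ and
\begin{equation}\label{hyp}
u_0(x)\le(A+\eta)|x|^{-m}+\eta\,T^{-\frac1{p-1}}
\end{equation}
blows up only at the origin, is of type II, and satisfies $u(x,T)\sim U(x)$ as $x\to0$. The hypothesis is only an upper bound. If $\nu\le1$ no symmetry is assumed, and otherwise $u_0$ is assumed even. For almost every amplitude of the datum,
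$$\|u(t)\|_X\asymp(T-t)^{-\frac{m-\g}\nu},$$
and this rate persists under small perturbations in $X$. The constant $\eta$ does not degenerate as $p\uparrow p_+$. As a consequence, \eqref{hyp} holds automatically for all radially nonincreasing data when $p$ is close to $p_+$ (Corollary \ref{cor}).

Secondly, let $p<p_*$. We prove in Theorem \ref{thI} that radially nonincreasing data give type I blow-up for almost every amplitude. Hence $p_*$ cannot be lowered.

The power $p_*$ can be predicted by the matching argument of Herrero and Vel\'azquez \cite{HV}. The linearization at $U$ is again a Hardy operator, with ground state $|x|^{-\beta}$. One expects $U-u\approx b(t)|x|^{-\beta}$ outside a core of radius $b(t)^{1/\nu}$, with $b$ vanishing linearly at $T$. This core is smaller than the parabolic radius $(T-t)^{1/2s}$ exactly when $\nu<2s$.

The usual tools for justifying such a picture are intersection numbers, ODE methods and the Giga--Kohn energy. We use none of them. The key step is a maximum principle at the pole. A solution in $X$ lies below $U$ near the origin, and this fixes the sign of the only linear mode that is more singular than $U$.

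The paper is organized in five further sections. Section \ref{s2} sets up the linear and the semilinear problems. Section \ref{s3} gives the expansion at the origin for the linearized equation. Section \ref{s4} contains a Harnack type estimate and the maximum principle. Sections \ref{s5} and \ref{s6} treat $p>p_*$ and $p<p_*$ respectively. A Liouville theorem needed in Section \ref{s6} is proved in the Appendix.

\section{Functional framework and preliminary results}\label{s2}

Pointwise statements refer to $x\ne0$, and $B_r$ is the ball of radius $r$ centered at the origin.

Let $I=(-\Delta)^{-s}$ be the Riesz potential. Let $Y_\ell$ be a spherical harmonic of degree $\ell$, with $\ell\in\{0,1\}$ if $N=1$. For $0<\re z<2D$ we have the classical formula (see \cite{Y})
\begin{equation}\label{mult}
I\big(|x|^{-z-2s}Y_\ell\big)=\frac{|x|^{-z}Y_\ell}{\Psi_\ell(z)},\qquad
\frac1{\Psi_\ell(z)}=2^{-2s}\mathsf B\Big(\frac{\ell+z}2\Big)\mathsf B\Big(\frac{\ell+2D-z}2\Big),
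\end{equation}
where $\mathsf B(z):=\Gamma(z)/\Gamma(z+s)$. Notice that $\Psi_0=\Psi$.

\begin{Lemma}\label{symbol}
In the strip $0<\re z<2D$ the following properties hold.
\begin{enumerate}
\item On the real axis, $\Psi$ is strictly concave and symmetric about $D$.
\item $\Psi(z)\notin\R$ if $z\notin\R$ and $\re z\ne D$. On the line $\re z=D$ we have $\Psi\ge\Lambda_{N,s}$. Moreover $|\Psi(z)|\asymp|\im z|^{2s}$ as $|\im z|\to\infty$.
\item Let $\ell\ge j\ge1$ and $0<a\le\re z\le D$. Then $|\Psi_\ell(z)|\ge\Psi_j(a)$. Also $\Psi_j(a)>\Psi(b)$ whenever $a\le b\le\min\{a+j,D\}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Up to a positive factor, $\Psi(z)=\mathrm{P.V.}\int(1-|y|^{-z})|e-y|^{-N-2s}dy$ with $|e|=1$. This gives concavity, and the symmetry is visible in \eqref{mult}.

(2) The product formula for $\Gamma$ gives, with $\varsigma=(z-D)^2$,
$$\Psi(z)=\Lambda_{N,s}\prod_{n\ge0}\frac{1-\varsigma/(D+2n)^2}{1-\varsigma/(D+2s+2n)^2}.$$
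If $\varsigma\le0$, every factor is at least $1$. If $\im\varsigma>0$, the argument of the $n$-th factor is minus the angle under which the interval $[(D+2n)^2,(D+2s+2n)^2]$ is seen from $\varsigma$. These intervals are disjoint, so the angles add up to a number in $(0,\pi)$. The case $\im\varsigma<0$ is conjugate. The growth follows from Stirling's formula.

(3) We have $\Gamma(s)\mathsf B(z)=\int_0^1t^{z-1}(1-t)^{s-1}dt$. Hence $|\mathsf B(z)|\le\mathsf B(\re z)$, and $\mathsf B$ is strictly decreasing and log-convex on $(0,\infty)$. In particular $1/\Psi_j$ is convex and symmetric about $D$, so it decreases on $(0,D]$. Both claims now follow from \eqref{mult}.
\end{proof}

\begin{Lemma}
Equation \eqref{pstar} has exactly one root $p_*\in(\frac{N+2s}{N-2s},p_+)$. Its left hand side is the larger one for $p<p_*$ and the smaller one for $p>p_*$.
\end{Lemma}
\begin{proof}
Let $\tilde\Psi(z):=\Psi(\min\{z,D\})$ and $q(m):=(\tilde\Psi(m+2s)-\Psi(m))/2s$. The difference between the two sides of \eqref{pstar} is $\frac{2s}m(L(m)-\lambda)$, where $L(m):=\Psi(m)-mq(m)$. By concavity, $L'=(\Psi'-q)-mq'>0$ on $(0,D)$. Finally, $L(\g)<\lambda<\Lambda_{N,s}=L(D)$.
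\end{proof}

Let $S_t^0=e^{-t(-\Delta)^s}$. For a potential $V(x,t)\ge0$ we set
$$\cT_Vz(t):=\int_{t_0}^tS^0_{t-\tau}(Vz)(\tau)\,d\tau,\qquad
\cE_V(t,t_0)g:=\sum_{n\ge0}\cT_V^n\big(S^0_{\cdot-t_0}g\big)(t).$$
The operator $\cE_V$ is positive and increases with $V$. For $V=\Psi(\zeta)|x|^{-2s}$ with $0\le\zeta\le D$, we write $S^\zeta_t:=\cE_V(t,0)$. We shall use the following result of Bogdan, Grzywny, Jakubowski and Pilarczyk \cite[Theorems 1.1 and 3.1]{BGJP}.

\begin{Theorem}\label{kernel}
For $0\le\zeta\le D$, the family $S_t^\zeta$ is a semigroup and $S_t^\zeta|x|^{-\zeta}=|x|^{-\zeta}$. Its kernel is continuous for $t>0$ and $x,y\ne0$, and satisfies
$$k_t^\zeta(x,y)\asymp\Big(1+\frac{t^{1/2s}}{|x|}\Big)^\zeta\Big(1+\frac{t^{1/2s}}{|y|}\Big)^\zeta\frac t{(t^{1/2s}+|x-y|)^{N+2s}}.$$
\end{Theorem}

Integrating, we obtain
\begin{equation}\label{pow}
S_t^\zeta|x|^{-\xi}\le C|x|^{-\zeta}\big(|x|+t^{1/2s}\big)^{\zeta-\xi},\qquad0\le\xi<N-\zeta,
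\end{equation}
with $C$ locally bounded in $\xi$. If $\zeta<D$, every $\xi\in[0,D+2s]$ is allowed. Next we define
$$[g]_\zeta:=\int_{\ren}|g(y)|\frac{1+|y|^{-\zeta}}{(1+|y|)^{N+2s}}\,dy.$$
For $t$ in a compact subset of $(0,\infty)$ and $x$ in a bounded set,
\begin{equation}\label{mass}
S^\zeta_t|g|(x)\asymp|x|^{-\zeta}[g]_\zeta,\qquad[S_t^\zeta g]_\zeta\le C[g]_\zeta.
\end{equation}
The second bound follows from the first and the semigroup property.

We call $V$ \emph{admissible} if $0\le V\le\Lambda'|x|^{-2s}+M$ with $\Lambda'<\Lambda_{N,s}$. A solution of $z_t+(-\Delta)^sz=Vz$ on $[t_0,t_1]$ is a function with $|z|\le C(1+|x|^{-D})$ such that $z=S^0_{\cdot-t_0}z(t_0)+\cT_Vz$. For admissible $V$ we have $V(1+|x|^{-D})\le\Lambda''|x|^{-D-2s}+M'$ with $\Lambda''<\Psi(D)$. Since $\int_0^\infty S_t^0\,dt=I$, the operator $\cT_V$ is a contraction for the weight $e^{Kt}(1+|x|^{-D})$ when $K$ is large. Thus $z=\cE_V(\cdot,t_0)z(t_0)$ is the only solution, and for every $\zeta\in[0,D)$,
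\begin{equation}\label{duh}
z(t)=S^\zeta_{t-t_0}z(t_0)+\int_{t_0}^tS^\zeta_{t-\tau}\Big(\big(V-\Psi(\zeta)|y|^{-2s}\big)z\Big)(\tau)\,d\tau.
\end{equation}

\begin{Lemma}\label{smooth}
Let $0\le\zeta<D$, $0<\delta<2s$ and $0\le V\le\Psi(\zeta)|x|^{-2s}+M(1+|x|^{\delta-2s})$. For $t$ in a compact subset of $(0,\infty)$,
$$\cE_V(t,0)(1+|x|^{-D})\le C(1+|x|^{-\zeta}),$$
where $C$ depends on $V$ only through $\zeta$, $\delta$ and $M$.
\end{Lemma}
\begin{proof}
We may take $V$ equal to its upper bound. Call $z$ the left hand side. Suppose that $z\le C(1+|x|^{-\xi})$ locally uniformly in $t>0$, with $\xi\in[\zeta,D]$. This is true for $\xi=D$. The source in \eqref{duh} is then at most $C(1+|y|^{-\xi-2s+\delta})$. By \eqref{pow}, the same bound holds with $\max\{\zeta,\xi-\delta/2\}$ in place of $\xi$. Finitely many steps give the result.
\end{proof}

\begin{Lemma}\label{lip}
Let $0\le\zeta<\zeta'\le D$ and $V=\Psi(\zeta)|x|^{-2s}+M$. Let $z\ge0$ solve $z_t+(-\Delta)^sz=f(x,z)$ on $[0,t_1]$ with $z(0)=g$. Assume that $f(x,0)=0$ and that $0\le\partial_zf\le V$ on $[0,\sup_tz(x,t)]$. Then, for $1\le\theta\le2$ and $0<\theta t\le t_1$,
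$$|z(\theta t)-z(t)|\le C(\theta-1)S_t^{\zeta'}g,\qquad C=C(N,s,\zeta,\zeta',Mt_1).$$
\end{Lemma}
\begin{proof}
The function $z^\theta(t):=z(\theta t)$ satisfies
$$z^\theta(t)=S^0_{\theta t}g+\theta\int_0^tS^0_{\theta(t-\tau)}f(z^\theta(\tau))\,d\tau.$$
The standard bound $|t\partial_tk_t^0|\le Ck_t^0$ lets us replace $\theta$ by $1$ in the kernels and in front of the integral, with an error of at most $C(\theta-1)z^\theta$. By Theorem \ref{kernel}, $z^\theta(t)\le\cE_V(\theta t,0)g\le C\cE_V(t,0)g$. Hence
$$|z^\theta-z|\le C(\theta-1)\cE_Vg+\cT_V|z^\theta-z|.$$
Iterating,
$$|z^\theta-z|\le C(\theta-1)\sum_{n\ge0}(n+1)\cT_V^nS^0g\le C_\e(\theta-1)\cE_{(1+\e)V}g.$$
We conclude by choosing $\e>0$ with $(1+\e)\Psi(\zeta)\le\Psi(\zeta')$.
\end{proof}

We now turn to the semilinear problem, and write $F(u):=\lambda|x|^{-2s}u+u^p$.

\begin{Definition}
Let $0\le u_0\in X$. A solution of \eqref{P} is a nonnegative function $u$, bounded in $X$ on compact subsets of $[0,T)$, such that
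$$u(t)=S_t^\g u_0+\int_0^tS^\g_{t-\tau}u^p(\tau)\,d\tau.$$
\end{Definition}

By \eqref{pow}, $S_t^\g|x|^{-p\g}\le Ct^{-\g/m}|x|^{-\g}$, and $\g<m$. The contraction principle therefore gives a unique maximal solution, with $\|u(t)\|_X\to\infty$ as $t\uparrow T$ if $T<\infty$. It also shows that $T$ is lower semicontinuous on $X$, and that $u$ depends continuously on $u_0$ on compact time intervals.

The Picard iterates increase, and they stay below any supersolution. Thus $T$ decreases when $u_0$ increases. A convex combination of solutions is a supersolution, so
\begin{equation}\label{convex}
T\big((1-h)g_1+hg_2\big)\ge\min\{T(g_1),T(g_2)\},\qquad0\le h\le1.
\end{equation}
Both $u$ and the difference of two solutions solve linear equations with admissible potentials. Let $u_h$ be the solution with datum $(1+h)u_0$, $h>0$. By the convexity of $F$, as long as $u_h$ exists,
\begin{equation}\label{phi}
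u_h-u\ge h\phi,\qquad\text{where }\phi(t):=\cE_{F'(u)}(t,0)u_0\ge u(t).
\end{equation}

\begin{Definition}
A datum $u_0$ is \emph{regular} if $\theta\mapsto T(\theta u_0)$ is finite near $\theta=1$ and differentiable at $\theta=1$.
\end{Definition}

This function is monotone. Hence, for every $u_0$, the datum $\theta u_0$ is regular for almost every $\theta$ such that $T(\theta u_0)<\infty$. This use of monotonicity goes back to Struwe \cite{St}.

The next bound adapts an argument of Weissler \cite{W}. Its constant vanishes as $p\uparrow p_+$.

\begin{Lemma}\label{univ}
Let $c_p:=(m-\g)^{1/(p-1)}$. If $t+r^{2s}<T$, then $[r^mu(r\,\cdot,t)]_0\le Cc_p$, with $C$ independent of $p$. In particular, if $u(\cdot,t)$ is radially nonincreasing, then
$$u(x,t)\le Cc_p\big(|x|^{-m}+(T-t)^{-\frac1{p-1}}\big).$$
\end{Lemma}
\begin{proof}
We may assume that $t=0$ and $r=1$. Fix $x\in B_1$ and let $y(t):=S^\g_{1-t}u(t)(x)$. By H\"older's inequality, $y'=S^\g_{1-t}u^p\ge y^p(S^\g_{1-t}1)^{1-p}$. Therefore
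$$y(0)^{1-p}\ge(p-1)\int_0^1\big(S^\g_\tau1(x)\big)^{1-p}d\tau.$$
We have $|x|^\g y(0)\ge c[u_0]_0$ and $|x|^\g S_\tau^\g1\le C(|x|+\tau^{1/2s})^\g$. Letting $x\to0$, we get
$$(c[u_0]_0/C)^{1-p}\ge(p-1)\int_0^1\tau^{-\g/m}d\tau=\frac{2s}{m-\g}.$$
For the last claim, let $r\uparrow\min\{|x|,(T-t)^{1/2s}\}$.
\end{proof}

\begin{Lemma}\label{below}
Let $A'<A$. Let $u$ be a solution on $[0,1]$ with $u\le A'|x|^{-m}$ in $B_1$ and $u\le M$ outside $B_1$. Then $\|u(1)\|_X\le C(A',M)$.
\end{Lemma}
\begin{proof}
We have $F(u)/u\le\Psi(m')|x|^{-2s}+M^{p-1}$ for some $m'\in(\g,m)$. Lemma \ref{smooth} gives $u\le C(1+|x|^{-m'})$ for $t\ge\frac12$. For these times $u^{p-1}\le C(1+|x|^{-2sm'/m})$, and we apply Lemma \ref{smooth} again with $\zeta=\g$.
\end{proof}

\section{Local behavior of solutions of the linearized equation}\label{s3}

In Sections \ref{s3}--\ref{s5} we assume that $p>p_*$, and $\beta$, $\nu$ are given by \eqref{beta}. If $\nu\le1$ we set $j=1$. If $\nu>1$ we set $j=2$ and \emph{consider only even data}. Since $\nu<\min\{2s,D\}$, the second case does not occur if $s\le\frac12$ or $N\le3$. It does not occur near $p_+$ either, because $m,\beta\to\g$ as $p\uparrow p_+$.

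By Lemma \ref{symbol}(3), $\Psi_j(m)>\Psi(\beta)$. We can therefore fix exponents such that
\begin{equation}\label{exps}
0<a_0<a_1<a_2<a_3<m\le\beta<a_4<\min\{D,a_0+2s\},\qquad\Psi_j(a_1)>\Psi(\beta).
\end{equation}
We put $\sigma:=m-a_2$, so that $0<\sigma<\min\{m,2s-\nu\}$. A choice made for $m=\beta=\g$ works for all $p$ close to $p_+$. We call a constant \emph{uniform} if, with that choice, it can be kept fixed as $p\uparrow p_+$.

\begin{Proposition}\label{expansion}
Let $|g|\le C'(1+|x|^{-D})$, with $g$ even if $j=2$. There is $c_0\in\R$ such that
$$\big|S_1^\beta g(x)-c_0|x|^{-\beta}\big|\le C[g]_{a_4}|x|^{-a_1}\quad\text{in }B_1,$$
where $C$ is uniform and independent of $g$.
\end{Proposition}
\begin{proof}
Assume that $[g]_{a_4}=1$ and let $f:=S^\beta_1g$. We apply Lemma \ref{lip} to $g^\pm$ with $\zeta'=a_4$, and use \eqref{mass}. This gives, in the sense of distributions,
$$(-\Delta)^sf=\Psi(\beta)|x|^{-2s}f+f_1,\qquad|f|+|f_1|\le C|x|^{-a_4}\text{ in }B_2,\qquad[f]_0\le C.$$
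The function $f-I\big(\chi_{B_2}(\Psi(\beta)|x|^{-2s}f+f_1)\big)$ is $s$-harmonic in $B_2$ and has bounded norm $[\,\cdot\,]_0$. Hence it is bounded in $B_1$. Also $|I(\chi_{B_2}f_1)|\le C|x|^{-a_0}$, because $a_4<a_0+2s$. Setting $\tilde f:=\chi_{B_1}f$ and $\cK:=\Psi(\beta)I(|x|^{-2s}\,\cdot\,)$, we obtain
$$\tilde f=\cK\tilde f+R\quad\text{in }\ren,\qquad|R|\le C\min\{|x|^{-a_0},|x|^{-2D}\}.$$

For $0<a<2D$, let $L^q_a$ be the space of functions $h$ with $|x|^ah\in L^q(|x|^{-N}dx)$. In the variables $(\log|x|,x/|x|)$, the operator $\cK$ acts on $|x|^ah$ through a kernel that decays exponentially and has a singularity of order $2s-N$. By Young's inequality, $\cK$ is bounded on every $L_a^q$, and $\cK^n$ maps $L^2_a$ into $L_a^\infty$ for some $n=n(N,s)$.

We expand in spherical harmonics and take Mellin transforms, $\hat h(z)=\int_0^\infty h(r)r^{z-1}dr$. Since $\tilde f\in L^2_D$, formula \eqref{mult} gives
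$$\hat{\tilde f}_\ell(z)=\Big(1-\frac{\Psi(\beta)}{\Psi_\ell(z)}\Big)^{-1}\hat R_\ell(z)\quad\text{on }\re z=D.$$
The functions $\hat R_\ell$ are holomorphic in $a_0<\re z<2D$, and $R\in L^2_a$ for $a_0<a<2D$. If $j=2$, the mode $\ell=1$ is absent. For $\ell\ge j$, the multipliers are holomorphic and bounded in $a_1\le\re z\le D$, independently of $\ell$, by Lemma \ref{symbol}(3) and \eqref{exps}. For $\ell=0$, Lemma \ref{symbol}(1)--(2) shows that the only singularity in this strip is a simple pole at $z=\beta$, and that the multiplier is bounded away from it.

We move the line of integration to $\re z=a_1$ and use Plancherel's theorem. This gives $c_0$ such that $h:=\tilde f-c_0|x|^{-\beta}$ satisfies $\|h\|_{L^2_{a_1}}\le C$. Since $\cK|x|^{-\beta}=|x|^{-\beta}$, we have $h=\cK^nh+\sum_{i<n}\cK^iR$, and so $\|h\|_{L^\infty_{a_1}}\le C$. All the bounds are uniform for $\beta$ in a compact set on which \eqref{exps} holds.
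\end{proof}

\section{A Harnack type estimate and a maximum principle at the pole}\label{s4}

Let $u$ be a solution and let $w:=u-U$. Since $m>\g$, the function $w$ is negative near the origin on every compact time interval. It solves
$$w_t+(-\Delta)^sw=Vw,\qquad V:=\frac{F(u)-F(U)}{u-U}.$$
By convexity,
\begin{equation}\label{signs}
V\ge\Psi(m)|x|^{-2s},\qquad\mathcal N:=\big(V-\Psi(\beta)|x|^{-2s}\big)w\ge0.
\end{equation}
We shall work under the two one-sided bounds
\begin{align}
w&\le\e(1+|x|^{-m}),\label{H1}\\
w&\le E\,\omega,\qquad\omega(x):=1+|x|^{-a_2},\quad E>0.\label{H2}
\end{align}
We always take $\e$ below a uniform threshold, so small that
\begin{equation}\label{Vup}
V\le F'\big(U+\e(1+|x|^{-m})\big)\le\Psi(a_4)|x|^{-2s}+1.
\end{equation}

Let $\zeta\in\{a_3,m\}$, and split $w=w^+-w^-$ on the right hand side of \eqref{duh}. Since $a_2<\zeta$, estimate \eqref{pow} shows that the terms containing $w^+$ contribute at most $CE|x|^{-\zeta}$. Thus, for $|x|\le1$ and $0<t-t'\le3$,
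\begin{equation}\label{basic}
S^\zeta_{t-t'}w^-(t')+\big(\Psi(m)-\Psi(\zeta)\big)\int_{t'}^tS^\zeta_{t-\tau}\big(|y|^{-2s}w^-(\tau)\big)d\tau\le-w(x,t)+CE|x|^{-\zeta}.
\end{equation}
The constant is uniform when $\zeta=a_3$.

\begin{Lemma}{\it(Harnack type estimate).}\label{harnack}
Assume \eqref{H1} and \eqref{H2} on $[0,2]$. Suppose that $w(x_0,2)\ge-E$ at some point with $|x_0|\le1$. Then, for $1\le t\le2$ and $|x|\le R$,
$$[w(t)]_{a_4}\le CE,\qquad|w(x,t)|+S^{a_4}_{2-t}|w(t)|(x)\le C_RE|x|^{-a_4}.$$
The constants are uniform and independent of $x_0$.
\end{Lemma}
\begin{proof}
We use \eqref{basic} at $(x_0,2)$ with $\zeta=a_3$, together with \eqref{mass}. This gives
$$\sup_{0\le t'\le1/2}[w^-(t')]_0+\int_0^{1/2}\!\!\int_{B_1}|y|^{-a_3-2s}w^-\,dy\,d\tau\le CE.$$
Since $a_4<a_3+2s$ and $[w^+]_{a_4}\le CE$, there is $t'\in[0,\frac12]$ with $[w(t')]_{a_4}\le CE$. By \eqref{Vup}, $|w(t)|\le e^2S^{a_4}_{t-t'}|w(t')|$. The claims follow from \eqref{mass}.
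\end{proof}

\begin{Lemma}\label{improve}
There are uniform constants $\rho\in(0,1)$ and $\e>0$ with the following property. If \eqref{H1} and \eqref{H2} hold on $[0,2]$, then
$$w(x,2)\le\tfrac14E\rho^{-a_2}\quad\text{for }|x|=\rho.$$
\end{Lemma}
\begin{proof}
Suppose that the inequality fails at $x_0$. Then Lemma \ref{harnack} applies, and $E\le C_\rho\e$ by \eqref{H1}. By \eqref{duh} and \eqref{signs},
$$w(2)=S_1^\beta w(1)+J,\qquad J:=\int_1^2S^\beta_{2-\tau}\mathcal N(\tau)\,d\tau\ge0.$$
Hence $S_1^\beta w(1)\le w(2)<0$ near the origin. The constant $c_0$ given by Proposition \ref{expansion} for $g=w(1)$ is therefore nonpositive, and
$$S^\beta_1w(1)(x_0)\le CE\rho^{-a_1}.$$
We fix $\rho$ so that the right hand side is at most $\frac18E\rho^{-a_2}$.

To estimate $J(x_0)$ we use $\mathcal N\le p|u^{p-1}-U^{p-1}|\,|w|$ and distinguish three regions. Let $R>1$.
\begin{itemize}
\item If $|y|<1/R$, then $\mathcal N\le CE|y|^{-a_4-2s}\le CER^{a_4-D}|y|^{-D-2s}$.
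\item If $|y|>R$, then $\mathcal N\le C(R^{-2s}+\e^{p-1})|w|$.
\item If $1/R\le|y|\le R$, then $|w|\le C_{R,\rho}\,\e$. So $\mathcal N\le o(1)|w|$ as $\e\to0$, uniformly in $p$.
\end{itemize}
By \eqref{pow}, $\int_0^\infty S_\tau^{a_4}|y|^{-D-2s}d\tau\le C|x|^{-D}$. Using $S^\beta\le S^{a_4}$ and Lemma \ref{harnack}, we get
$$J(x_0)\le C_\rho E\big(R^{a_4-D}+R^{-2s}+o(1)\big).$$
This is at most $\frac18E\rho^{-a_2}$ if we choose first $R$ large and then $\e$ small. We have reached a contradiction.
\end{proof}

From now on $\rho$ and $\e$ are those of Lemma \ref{improve}. The next result says that the positive part of $u-U$ cannot concentrate at the pole.

\begin{Theorem}{\it(Maximum principle at the pole).}\label{maxp}
There are uniform constants $\eta_0,C>0$ such that the following holds. If $u_0\le U+\eta_0(1+|x|^{-m})$, then for $0<t<\min\{T,1\}$ we have \eqref{H1} and
$$w\le C\omega_t,\qquad\omega_t(x):=t^{-\frac\sigma{2s}}|x|^{\sigma-m}+t^{-\frac m{2s}}.$$
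\end{Theorem}
\begin{proof}
Suppose that \eqref{H1} holds on $[0,t_1]$, with $t_1<\min\{T,1\}$. Let
$$\mathcal I:=\{(x,t):\ 4(|x|/\rho)^{2s}<t\le t_1\}.$$
By \eqref{Vup}, $w(t)\le e\,\eta_0S_t^{a_4}(1+|x|^{-m})$. Then \eqref{pow} gives
\begin{equation}\label{outside}
w\le C_1\eta_0\min\{\omega_t,\,1+|x|^{-m}\}\quad\text{outside }\mathcal I.
\end{equation}

Let $E_*$ be the supremum of $w^+/\omega_t$ for $0<t\le t_1$. It is finite, because $w^+$ is bounded. Assume that $E_*>0$, and take $(x,t)\in\mathcal I$. Put $r:=|x|/\rho$ and $\vartheta:=(t/2)^{1/2s}$, so that $r<\vartheta<1$. The solution
$$r^mu\big(ry,t+r^{2s}(\tau-2)\big),\qquad0\le\tau\le2,$$
satisfies \eqref{H1}, and it satisfies \eqref{H2} with $E=E_*(r/\vartheta)^\sigma$. Since $\sigma<2s$, Lemma \ref{improve} yields
$$w(x,t)\le\tfrac14E_*\vartheta^{-\sigma}|x|^{\sigma-m}\le\tfrac12E_*\omega_t(x).$$
So the supremum is approached outside $\mathcal I$, and $E_*\le C_1\eta_0$. In $\mathcal I$ we have $\omega_t\le2|x|^{-m}$. Together with \eqref{outside}, this gives $w\le\frac\e2(1+|x|^{-m})$ on $[0,t_1]$, provided $\eta_0$ is small.

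It remains to propagate \eqref{H1}. On a compact subinterval of $[0,T)$ we have
$$F(u)\le C(1+|x|^{-\g-2s})\le\tfrac\e2\Psi(m)|x|^{-m-2s}+C'.$$
Also $S_t^0|x|^{-m}\le|x|^{-m}$. By Duhamel's formula for $S^0$, the bound with $\e/2$ at time $t_1$ implies \eqref{H1} for a further time $\e/(2C')$, within that subinterval. Starting from $t_1=0$, we cover the subinterval in finitely many steps.
\end{proof}

\section{Type II blow-up for $p>p_*(\lambda,s)$}\label{s5}

We can now state the main result. Recall that the data are arbitrary if $\nu\le1$ and even if $\nu>1$.

\begin{Theorem}\label{thII}
Let $p_*<p<p_+$. There is $\eta>0$, bounded away from zero as $p\uparrow p_+$, such that every solution of \eqref{P} with $T<\infty$ that satisfies \eqref{hyp} has the following properties.
\begin{enumerate}
\item $u\le C(1+|x|^{-m})$. The limit $u(x,T)$ exists, and $u(x,T)=A|x|^{-m}\big(1+O(|x|^\sigma)\big)$ as $x\to0$.
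\item The blow-up is of type II, and $\|u(t)\|_X\ge c(T-t)^{-(m-\g)/\nu}$ for $t$ near $T$.
\item Let $\mu(t):=(T-t)^{1/\nu}$. There is $\kappa=\kappa(u_0)\ge0$ such that, as $t\uparrow T$,
$$\mu^mu(\mu y,t)\to W_\kappa(y)\quad\text{locally uniformly in }\ren\setminus\{0\}.$$
Here $W_\kappa$ is the unique solution of $W=IF(W)$ with $0\le W\le U$ and $|y|^\beta(U-W)\to\kappa$ at infinity. In particular it is radial. If $\kappa>0$, then
$$\|u(t)\|_X\asymp(T-t)^{-\frac{m-\g}\nu}.$$
\item If $u_0$ is regular, then {\rm(1)--(3)} hold with $\kappa>0$ for all data in a neighborhood of $u_0$ in $X$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We take $\eta:=\eta_0/2$. Condition \eqref{hyp} is scale invariant, so we assume that $T=1$. Steps 1--5 only use \eqref{hyp} with $\eta_0$ in place of $\eta$. In Steps 1--3 the constants do not depend on $u_0$.

\medskip
\emph{Step 1. The time derivative.} By Theorem \ref{maxp}, \eqref{H1} holds on $[0,1)$, and
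\begin{equation}\label{up}
w\le C\omega\quad\text{for }\tfrac12\le t<1.
\end{equation}
For these times $F'(u)\le\Psi(\beta)|x|^{-2s}+C(1+|x|^{\sigma-2s})$. The quotients $z_h:=(u(\cdot+h)-u)/h$ solve linear equations whose potentials obey the same bound. By Lemma \ref{lip} and \eqref{Vup},
$$|z_h(\tfrac12)|\le CS^D_{1/2}u_0\le C(1+|x|^{-D}).$$
Lemma \ref{smooth} now gives
\begin{equation}\label{ut}
|z_h|+|u_t|\le C(1+|x|^{-\beta})\quad\text{for }t\ge\tfrac34.
\end{equation}
In particular $u(x,1)$ exists.

\medskip
\emph{Step 2. The profile.} We first prove a regularity criterion.

\smallskip
\noindent{\sc Claim.} \emph{There is $K_0\ge1$ with the following property. Let $\bar u$ be a solution on $[0,3)$ such that $\bar w:=\bar u-U$ satisfies \eqref{H1} and \eqref{H2}. Suppose that $\bar w(\cdot,0)\le-\delta$ for $\frac12\le|x|\le1$, with $\delta\ge K_0E$. Then $\|\bar u(t)\|_X\le C(\delta)$ for $2\le t<3$.}
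\smallskip

Indeed, \eqref{basic} with $\zeta=m$ and \eqref{mass} give $\bar w\le(CE-c\delta)|x|^{-m}$ in $B_1\times[1,3)$. For $K_0$ large this is at most $-\frac c2\delta|x|^{-m}$, and Lemma \ref{below} proves the Claim.

For small $r$, consider $\bar u(y,\tau):=r^mu(ry,1+r^{2s}(\tau-3))$ with $-2\le\tau<3$. By \eqref{up}, it satisfies \eqref{H2} with $E=Cr^\sigma$. Since $\bar u$ blows up at $\tau=3$, the Claim shows that $\bar w(y_0,0)>-K_0E$ at some point with $|y_0|\le1$. We apply Lemma \ref{harnack} on $[-2,0]$, with $K_0E$ in place of $E$. This gives
$$|w(x,1-3r^{2s})|\le Cr^{\sigma-m}\quad\text{for }|x|=r.$$
Combining this with \eqref{ut} and $\sigma<2s-\nu$, we obtain
\begin{equation}\label{two}
\Big|\frac{u(x,t)}{U(x)}-1\Big|\le C\big(|x|^\sigma+(1-t)|x|^{-\nu}\big),\qquad|x|\le1,\quad\tfrac34\le t\le1.
\end{equation}
This proves (1). It also shows that $u\ge U/2$ at $|x|=K\mu(t)$, for a large fixed $K$ and $t$ near $1$. The lower bound in (2) follows. Since $\nu<2s$, we have $\mu(t)\ll(1-t)^{1/2s}$, and so \eqref{typeI} fails at these points.

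\medskip
\emph{Step 3. The limit of $|x|^\beta u_t$.} Fix $\delta\in(0,1)$ with $\beta+\nu\delta<D$. By \eqref{two} and \eqref{H1},
$$|u^{p-1}-U^{p-1}|\le C\mathcal Z,\qquad\mathcal Z:=1+|x|^{\sigma-2s}+(1-t)^\delta|x|^{-2s-\nu\delta}.$$
Let $z$ solve, from a time $t_0\ge\frac34$ on, a linear equation whose potential differs from $\Psi(\beta)|x|^{-2s}$ by at most $C\mathcal Z$. Suppose that $|z|\le C(1+|x|^{-\beta})$. By \eqref{duh} and \eqref{pow}, for $|x|\le1$,
\begin{equation}\label{pert}
\begin{split}
|x|^\beta\big|z(t)-S^\beta_{t-t_0}z(t_0)\big|
&\le C\int_0^{t-t_0}\Big(\tau^{\frac\sigma{2s}-1}+\frac{(1-t)^\delta+\tau^\delta}{(|x|+\tau^{1/2s})^{2s+\nu\delta}}\Big)d\tau\\
&\le C(1-t_0)^{\delta'}+C\big((1-t)|x|^{-\nu}\big)^\delta,
\end{split}
\end{equation}
where $\delta':=\min\{\frac\sigma{2s},\delta(1-\frac\nu{2s})\}>0$.

This applies to $z_h$. Letting $h\to0$, it applies to $u_t$, for almost every $t_0$. Fix such a $t_0$. By Proposition \ref{expansion} and scaling, $|x|^\beta S^\beta_{t-t_0}u_t(t_0)$ converges as $x\to0$, uniformly for $t$ near $1$. By Lemma \ref{lip}, it is Lipschitz in $t$ for fixed $x$. Hence it has a limit as $(x,t)\to(0,1)$.

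Since $t_0$ can be taken arbitrarily close to $1$, we conclude from \eqref{pert} that $|x|^\beta u_t$ tends to a number $\kappa$ as $|x|+(1-t)|x|^{-\nu}\to0$. The speed of convergence does not depend on $u_0$. We integrate from $t$ to $1$ and use \eqref{two} at time $1$. This gives a nondecreasing function $\varpi$, independent of $u_0$ and with $\varpi(0^+)=0$, such that
\begin{equation}\label{fine}
\big|w(x,t)+\kappa(1-t)|x|^{-\beta}\big|\le C|x|^{\sigma-m}+\varpi\big(|x|+(1-t)|x|^{-\nu}\big)(1-t)|x|^{-\beta}
\end{equation}
for $|x|\le1$ and $\frac34\le t<1$.

\medskip
\emph{Step 4. The inner limit.} The solutions $v(y,\tau):=\mu^mu(\mu y,t+\mu^{2s}\tau)$, with $\mu=\mu(t)$, satisfy
$$0\le v\le U+C\mu^\sigma\omega,\qquad|v_\tau|\le C\mu^{2s-\nu}(1+|y|^{-\beta}).$$
By Duhamel's formula for $S^0$, they are equicontinuous on compact subsets of $\{y\ne0\}$. Every limit as $t\uparrow1$ is a function $W$ of $y$ alone, with $0\le W\le U$ and
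$$W=S^0_\tau W+\int_0^\tau S_{\tau'}^0F(W)\,d\tau'\quad\text{for all }\tau>0.$$
Letting $\tau\to\infty$, we get $W=IF(W)$. By \eqref{fine}, $|y|^\beta(U-W)\to\kappa$ at infinity. In particular $\kappa\ge0$.

Let $W$ and $W'$ be two solutions with these properties. The continuous function $|y|^\beta|W-W'|$ tends to $0$ at the origin and at infinity. Moreover $|W-W'|\le\cK|W-W'|$, where $\cK$ has a positive kernel and fixes $|y|^{-\beta}$. This excludes a positive maximum, so $W=W'$. Therefore the whole family converges.

\medskip
\emph{Step 5. The rate when $\kappa>0$.} Fix a large $K$ and let $r:=K\mu(t)$. For $t$ near $1$, \eqref{fine} gives
$$r^mw(x,t)\le-\tfrac\kappa4K^{-\nu}\quad\text{for }\tfrac r2\le|x|\le r.$$
Since $r^{2s}\ll1-t$, the Claim applies to $r^mu(ry,t+r^{2s}\tau)$, with $E=Cr^\sigma$. At time $t':=t+2r^{2s}$ we get $u\le Cr^{\g-m}|x|^{-\g}$ in $B_r$. Outside $B_r$ we use (1). Hence
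$$\|u(t')\|_X\le Cr^{\g-m}\le C(1-t')^{-\frac{m-\g}\nu}.$$
The times $t'$ cover a left neighborhood of $1$, so (3) is proved.

\medskip
\emph{Step 6. Regular data.} Let $u_0$ be regular. There is $L>0$ with $T((1+h)u_0)\ge1-Lh$ for small $h>0$. For $t_0$ near $1$, put $r_0:=(1-t_0)^{1/2s}$ and
$$g:=|x|^{-\beta}\chi_{\{r_0<|x|<2r_0\}},\qquad z(t):=\cE_{F'(\min\{u,U\})}(t,t_0)g.$$
Then $0\le z\le|x|^{-\beta}$, and \eqref{pert} applies. By \eqref{mass} and scaling, $S^\beta_{t-t_0}g\ge c_1|x|^{-\beta}$ for $|x|\le r_0$ and $\frac{1+t_0}2\le t<1$, with $c_1$ independent of $t_0$. We can thus fix $t_0$ and $K$ so that, for these times,
$$z\ge\tfrac{c_1}2|x|^{-\beta}\quad\text{when }K\mu(t)\le|x|\le r_0.$$
By \eqref{phi}, $(u_h-u)(t_0)\ge chg$. The potential in the equation for $u_h-u$ is at least $F'(u)$, so $u_h-u\ge chz$. Choose $h=(1-t)/2L$. Then $u_h$ exists at time $t$, and it satisfies \eqref{up} by Theorem \ref{maxp}. Therefore
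$$w(x,t)\le C|x|^{\sigma-m}-c_2(1-t)|x|^{-\beta}\quad\text{when }K\mu(t)\le|x|\le r_0,$$
with $c_2>0$. In the limit of Step 4 this reads $U-W_\kappa\ge c_2|y|^{-\beta}$ for $|y|\ge K$. Hence $\kappa\ge c_2$.

Next we show that $T$ is continuous at $u_0$. Let $u_{0,n}\to u_0$ in $X$, and suppose that $T(u_{0,n})\ge T'>1$ for all $n$. For $0<h<1$,
$$(1-h)u_0\le(1-h)u_{0,n}+h\,\frac{|u_{0,n}-u_0|}h.$$
The life span of $|u_{0,n}-u_0|/h$ tends to infinity with $n$. By \eqref{convex}, $T((1-h)u_0)\ge T'$ for every $h$, which contradicts regularity. Together with lower semicontinuity, this proves the assertion.

Consequently, data close to $u_0$ satisfy \eqref{hyp} with $\eta_0$, and Steps 1--5 apply to them. By \eqref{fine}, $\kappa$ is approximated to any given accuracy by $-\tau^{-1}|x|^\beta w(x,T-\tau)$, where $x$ and $\tau>0$ can be chosen independently of these data. This quantity is continuous at $u_0$. So $\kappa$ is continuous at $u_0$, and (4) follows.
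\end{proof}

We now show that \eqref{hyp} covers large classes of data.

\begin{Corollary}\label{cor}
The conclusions of Theorem \ref{thII} hold in each of the following situations.
\begin{enumerate}
\item For every $p\in(p_*,p_+)$, on a nonempty open set $\mathcal O$ of nonnegative data in $X$ (even if $\nu>1$). This set contains bounded, compactly supported, radially nonincreasing functions. Moreover $\kappa>0$ on a dense open subset of $\mathcal O$.
\item For every $p\in(p_*,p_+)$, for the bounded datum $u_0=\big((A+\eta)|x|^{-m}-|x|^{-\beta}\big)^+$. Its solution is nondecreasing in time.
\item For every radially nonincreasing datum with $T<\infty$, if $p_0<p<p_+$. Here $p_0<p_+$ depends only on $N$, $s$ and $\lambda$.
\item For every $u_0\in L^\infty(\ren)$ with $u_0\gneq0$, if $p$ is close enough to $p_+$ in terms of $u_0$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Let $w_0:=u_0-U$. By \eqref{signs}, $S_t^\beta w_0\le w(t)$ for $t<T$, and $w(t)$ is negative near the origin.

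(1) If $T>1$, it follows from \eqref{mass} that $[w_0^+]_\beta\le C_0[w_0^-]_\beta$. For large $R$, this inequality fails for
$$u_0=\min\big\{(A+\tfrac\eta2)|x|^{-m},R\big\}\chi_{B_R}$$
and for all nearby data in $X$. These data have $T\le1$ and satisfy \eqref{hyp}. The last assertion follows from Theorem \ref{thII}(4), since regular data are dense in $\mathcal O$.

(2) We have $S_t^\beta|x|^{-m}\ge S_t^m|x|^{-m}=|x|^{-m}$. Hence
$$w(t)\ge\eta S_t^\beta|x|^{-m}-|x|^{-\beta}\ge\eta|x|^{-m}-|x|^{-\beta}.$$
So $u(t)\ge u_0$, and $u$ is nondecreasing by comparison. Near the origin, $S_t^\beta|x|^{-m}\ge ct^{\nu/2s}|x|^{-\beta}$. This forces $T<\infty$.

(3) Apply Lemma \ref{univ} at $t=0$. As $p\uparrow p_+$, the constant $c_p$ tends to $0$ while $\eta$ does not.

(4) For fixed $r$, the quantity $[r^mu_0(r\,\cdot)]_0$ is bounded below independently of $p$. By Lemma \ref{univ}, $T\to0$ as $p\uparrow p_+$. Hence $u_0\le\eta T^{-1/(p-1)}$ for $p$ close to $p_+$.
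\end{proof}

\begin{remark}
Part (2) shows that the type I estimate of Friedman and McLeod \cite{FM} for increasing solutions has no counterpart for \eqref{P} when $p>p_*$.
\end{remark}

\section{Type I blow-up for $p<p_*(\lambda,s)$. Optimality of the exponent}\label{s6}

By Corollary \ref{cor}(1), for $p>p_*$ there is a radially nonincreasing $u_0$ such that $\theta u_0$ gives type II blow-up for a whole interval of values of $\theta$. For $p<p_*$, the next result shows that such values form a null set.

\begin{Theorem}\label{thI}
Let $\frac{N+2s}{N-2s}<p<p_*$. If $u_0\in X$ is regular and radially nonincreasing, then the blow-up is of type I.
\end{Theorem}

We compare an upper and a lower bound for the function $\phi$ in \eqref{phi}. A similar comparison, involving the decay of positive Jacobi fields, underlies the generic regularity of minimizing hypersurfaces; see \cite{CMS}.

\begin{proof}
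Both $u$ and $\phi$ are radially nonincreasing, since this class of nonnegative functions is preserved by $S_t^0$, sums, products and powers.

\medskip
\emph{Step 1. We have $|u_t|\le C\phi$ on $[T/2,T)$.} Let $z_h:=(u(\cdot+h)-u)/h$. On $[0,3T/4]$,
$$F'(u)\le\lambda|x|^{-2s}+C(1+|x|^{-2s\g/m}).$$
Lemma \ref{lip} gives $|z_h(t)|\le CS_t^Du_0$ at $t=T/4$ and at $t=T/2$. The first bound and Lemma \ref{smooth} give $|z_h(T/2)|\le C|x|^{-\g}$ in $B_1$. The second gives $|z_h(T/2)|\le CS^0_{T/2}u_0+C|x|^{-N-2s}$ outside $B_1$. By Theorem \ref{kernel},
$$|z_h(T/2)|\le CS^\g_{T/2}u_0\le C\phi(T/2).$$
As $h\to0$, the potential in the equation for $z_h$ tends to $F'(u)$, under a fixed admissible majorant on each compact time interval. The claim follows by dominated convergence in the series that defines $\cE$.

\medskip
\emph{Step 2. A lower bound for $\phi$.} We claim that $\Theta:=|x|^{m+2s}\phi$ is bounded below by a positive constant on the set
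$$\mathcal A:=\{(x,t):\ |x|\le1,\ T/2\le t<T,\ u\ge U/2\}.$$
On $\mathcal A$ we have $\Theta\ge\frac A2|x|^{2s}$. Also $|x|$ is bounded below on $\mathcal A\cap\{t\le t'\}$ for each $t'<T$. Suppose that the claim fails. Then there are $(x_n,t_n)\in\mathcal A$ with $t_n\to T$, $r_n:=|x_n|\to0$, $\Theta_n:=\Theta(x_n,t_n)\to0$, and
\begin{equation}\label{minimal}
\Theta\ge\Theta_n/2\quad\text{on }\mathcal A\cap\{t\le t_n\}.
\end{equation}
For $\tau\le0$ we define
$$u_n(y,\tau):=r_n^mu(r_ny,t_n+r_n^{2s}\tau),\qquad
\phi_n(y,\tau):=\frac{r_n^{m+2s}}{\Theta_n}\phi(r_ny,t_n+r_n^{2s}\tau).$$
Let $|e|=1$. By radial monotonicity,
$$1=\phi_n(e,0)\ge S^0_{|\tau|}\phi_n(\tau)(e)\ge\phi_n(y,\tau)\,S^0_{|\tau|}\chi_{B_{|y|}}(e).$$
So $\phi_n$ is bounded on compact subsets of $\{y\ne0,\ \tau<0\}$, and also on $\{|y|=1,\ -1\le\tau\le0\}$. Step 1 and Lemma \ref{univ} give
$$|\partial_\tau u_n|\le C\Theta_n\phi_n,\qquad u_n\le C\big(|y|^{-m}+|\tau|^{-\frac1{p-1}}\big).$$
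By Helly's theorem, a subsequence of $u_n(y,\tau)$ converges, for all $y\ne0$ and $\tau<0$, to a radially nonincreasing function $v(y)$. It satisfies $v\le C|y|^{-m}$ and $v(e)\ge A/2$. By dominated convergence, $v=S_t^\g v+\int_0^tS_\tau^\g v^p\,d\tau$. Letting $t\to\infty$ and using \eqref{pow}, we get
$$v=Gv^p,\qquad G:=\int_0^\infty S^\g_\tau\,d\tau.$$

Let $\psi(y):=\inf_{\tau<0}\liminf_n\phi_n(y,\tau)$. This function is finite and radially nonincreasing. Formula \eqref{duh} with $\zeta=\g$ and Fatou's lemma give $\psi\ge pG(v^{p-1}\psi)$. By \eqref{minimal}, $\psi\ge\frac12|y|^{-m-2s}$ wherever $v>U/2$. This contradicts Proposition \ref{liouville}.

\medskip
\emph{Step 3. Conclusion.} Since $u_0$ is regular, $T((1+h)u_0)\ge T-Lh$ for small $h>0$. Take $t$ near $T$ and $h=(T-t)/2L$. By \eqref{phi} and Lemma \ref{univ},
$$\phi(x,t)\le\frac{u_h(x,t)}h\le\frac{C|x|^{-m}}{T-t}\quad\text{for }|x|^{2s}\le T-t.$$
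Comparing with Step 2, we find $c>0$ such that $u<U/2$ when $|x|^{2s}\le c(T-t)$ and $t$ is near $T$. Put $r:=(c(T-t))^{1/2s}$. By radial monotonicity, Lemma \ref{below} applies to $r^mu(ry,t+r^{2s}(\tau-1))$ with $A'=M=A/2$. This gives \eqref{typeI}.
\end{proof}

\begin{remark}
The following questions are not settled here.

\textsc{(I)} The borderline case $p=p_*$.

\textsc{(II)} Whether one can take $p_0=p_*$ in Corollary \ref{cor}(3).

\textsc{(III)} Whether Theorem \ref{thI} holds without radial monotonicity.

\textsc{(IV)} The corresponding results for the Dirichlet problem in a bounded domain.
\end{remark}

\appendix
\section{A Liouville theorem for the stationary problem}

Recall that $G=\int_0^\infty S_t^\g\,dt=\sum_{n\ge0}(\lambda I|x|^{-2s})^nI$. By \eqref{mult},
\begin{equation}\label{green}
G|x|^{-z-2s}=\frac{|x|^{-z}}{\Psi(z)-\lambda},\qquad\g<\re z<2D-\g.
\end{equation}

\begin{Proposition}\label{liouville}
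Let $\frac{N+2s}{N-2s}<p<p_*$. There are no finite, nonnegative, radially nonincreasing functions $v\not\equiv0$ and $\psi$ on $\ren\setminus\{0\}$ such that
$$v=Gv^p\le C|x|^{-m},\qquad\psi\ge pG(v^{p-1}\psi),\qquad\psi\ge\tfrac12|x|^{-m-2s}\ \text{ on }\{v>U/2\}.$$
\end{Proposition}
\begin{proof}
Suppose that they exist. Let $\tau=\log|x|$, $Y:=|x|^mv$ and $\Phi:=|x|^m\psi$. Since $G$ is homogeneous and commutes with rotations,
$$Y=K*Y^p,\qquad\Phi\ge pK*(Y^{p-1}\Phi)\quad\text{on }\R,$$
for a kernel $K\ge0$. By \eqref{green},
$$\int_\R K(\tau)e^{(z-m)\tau}d\tau=\frac1{\Psi(z)-\lambda}.$$
Thus $\|K\|_{L^1}=A^{1-p}$, and $K$ has exponential moments. The function $Y$ is bounded and uniformly continuous. Its variation on unit intervals is bounded, because $e^{-m\tau}Y$ is monotone.

\medskip
\emph{Step 1. The set $\{Y>A/2\}$ is unbounded above.} Otherwise $\Phi\ge cY$ on this set, for some $c>0$. The bounded function $Z:=(cY-\Phi)^+$ vanishes there, so
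$$Z\le K*(Y^{p-1}Z)\le2^{1-p}\sup Z.$$
Hence $\Phi\ge cY$ on $\R$. By iteration, $\Phi\ge p^ncY$ for all $n$, which is impossible.

\medskip
\emph{Step 2. $Y\to A$ as $\tau\to+\infty$.} We use Popov's frequency argument; see \cite{Cor}. A related nonlocal Hamiltonian appears in \cite{ACDFGW}. Let $g_n:=Y^p\chi_{[-n,n]}$. On $[-n,n]$ we have $|Y-K*g_n|\le Ce^{-c(n-|\tau|)}$. Also $Y\,d(Y^p)=\frac p{p+1}d(Y^{p+1})$. So the Stieltjes integrals $\int(K*g_n)\,dg_n$ are bounded independently of $n$. By Parseval's formula,
$$\int(K*g_n)\,dg_n=\frac1{2\pi}\int_\R\xi\,\im\hat K(\xi)\,|\hat g_n(\xi)|^2d\xi,\qquad\hat K(\xi)=\frac1{\Psi(m-i\xi)-\lambda}.$$
This is justified because $\hat g_n=O(|\xi|^{-1})$ and $\hat K=O(|\xi|^{-2s})$.

Since $m\ne D$, Lemma \ref{symbol}(2) shows that the even function $\xi\im\hat K(\xi)$ has a strict constant sign for $\xi\ne0$. Therefore $\varphi*Y^p\in L^2(\R)$ whenever $\hat\varphi\in\mathcal C_0^\infty(\R\setminus\{0\})$. Being Lipschitz, $\varphi*Y^p$ tends to $0$ at infinity. Hence every limit of translates of $Y^p$ at $+\infty$ is a bounded function with spectrum in $\{0\}$, that is, a constant. By the equation, this constant is $0$ or $A^p$. Since $Y$ is continuous, it has a limit, and by Step 1 the limit is $A$.

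\medskip
\emph{Step 3. Conclusion.} Let $\zeta:=\min\{m+2s,D\}$. Since $p<p_*$, we have $pA^{p-1}>\Psi(\zeta)-\lambda$. By Step 2, there are $q>1$ and $\tau_0\ge0$ such that $Y>A/2$ and $pY^{p-1}\ge q(\Psi(\zeta)-\lambda)$ on $[\tau_0,\infty)$. On this interval, $\tilde\Phi:=|x|^\zeta\psi$ satisfies
$$\tilde\Phi\ge q\tilde K*\big(\tilde\Phi\chi_{[\tau_0,\infty)}\big),\qquad\tfrac12e^{-(m+2s-\zeta)\tau}\le\tilde\Phi(\tau)\le Ce^{\zeta\tau}.$$
Here $\tilde K(\tau):=(\Psi(\zeta)-\lambda)K(\tau)e^{(\zeta-m)\tau}$ is a probability density.

Consider the random walk $X_i$ whose steps have density $\tilde K(-\,\cdot)$. The steps have finite variance and mean $b:=\Psi'(\zeta)/(\Psi(\zeta)-\lambda)\ge0$. Notice that $(m+2s-\zeta)b=0$, because $\Psi'(D)=0$. Start the walk at $X_0=\tau_0+L\sqrt n$. By Kolmogorov's inequality, for a large fixed $L$ the event
$$|X_i-X_0-ib|\le L\sqrt n\quad\text{for all }i\le n$$
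has probability at least $\frac12$. On this event the walk stays in $[\tau_0,\infty)$, and $\tilde\Phi(X_n)\ge e^{-C\sqrt n}$. Iterating the inequality for $\tilde\Phi$ a total of $n$ times, we get
$$e^{C\sqrt n}\ge\tilde\Phi(X_0)\ge\tfrac12q^ne^{-C\sqrt n}.$$
This is false for large $n$.
\end{proof}

\end{document}
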